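\documentclass[amsmath,amssymb,12pt]{revtex4}

\begin{document}
\title{Optimal constraints on dark energy interacting with two fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universe in which non-phantom dark energy exchanges energy with dark matter and a third fluid is studied for arbitrary interaction terms and curvature. For a third fluid that has positive pressure and only receives energy, we find necessary and sufficient conditions for a given expansion history to be realized, and the exact interval allowed for the accumulated transfer. Phantom crossings like those preferred by DESI, which require a minimum coupling with two fluids, are reproduced exactly by uncoupled quintessence and decaying dark matter, and the smallest possible decay is found in closed form. The case of holographic dark energy is also solved.
\end{abstract}
\maketitle

\section{Introduction}

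Distant supernovae~\cite{SN} and the cosmic microwave background (CMB)~\cite{Planck} indicate that about seventy per cent of the present energy density belongs to a component with negative pressure. When these data are combined with the baryon acoustic oscillations measured by DESI, the preferred equation of state of this dark energy lies below $-1$ in the past and above $-1$ today~\cite{DESI}. The expansion history, however, measures only the total density and pressure of the dark sector. Its division into components is not unique~\cite{Kunz}.

An interaction between dark energy and dark matter may ease the coincidence problem~\cite{Amendola}, and it can make a canonical field look like a phantom~\cite{Das}. The dark components may also interact with a third fluid. Cruz, Lepe and Pe\~na~\cite{Cruz} studied this case with unspecified interaction terms. They described the transfer to the third fluid by a function $\pi$, and derived an upper bound on $\pi$ from the condition of acceleration, neglecting the density of that fluid. Later work treated the thermodynamics of the model~\cite{Jamil} and particular couplings, among them linear ones~\cite{Cruz2}, transversal ones~\cite{Chimento} and an interacting vacuum~\cite{Gao}. Dutta and Scherrer~\cite{Dutta} showed that dark matter decaying into radiation at a constant rate can imitate an evolving, and even a phantom, dark energy.

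Constraints that hold for every interaction are scarcer. Energy conditions have long been used to bound the expansion history~\cite{Visser}. The closest result to ours is due to Sapone and Arratia~\cite{Sapone}, who considered quintessence coupled to dark matter with an arbitrary potential. They showed that the DESI best fits require a dark matter loss of at least $4.6$--$6.9\%$ and a coupling of at least $0.047$--$0.058$ in Planck units. Their analysis has two dark components. For three, we know of no optimal bound, nor of a criterion that decides whether a given expansion history can be realized.

Holographic arguments~\cite{Cohen,Li} suggest a dark energy density $3c^{2}M_P^2L^{-2}$, where $L$ is an infrared cutoff. With the Hubble radius as the cutoff, acceleration requires an interaction~\cite{Pavon}. For this choice Ref.~\cite{Cruz} obtained $\pi/H^{2}<20c^{2}/7$ at present, and noted that the third fluid allows the ratio of the dark densities to vary.

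Our purpose is to find the optimal constraints on the three-fluid model. We show that the expansion history does not bound the instantaneous value of $\pi$, and we determine the exact interval in which the accumulated transfer lies. The main tool is an identity, Eq.~(\ref{delay}), by which the energy of dark matter and the third fluid at one epoch is limited by the enthalpy of the dark sector at a definite later epoch.

Section II contains the general constraints, Eq.~(\ref{main}), and their closed form for dark energy that gains no energy. Section III applies them to an apparent phantom crossing. Section IV treats holographic dark energy, and Section V discusses the results and their limits.

\section{Interacting dark energy}

We set $8\pi G=1$ and follow an expanding homogeneous and isotropic universe from $a=a_i$ to the present, $a=1$. In the notation of Ref.~\cite{Cruz} the continuity equations are
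\begin{eqnarray}
\dot\rho_{DE}+3H(\rho_{DE}+p_{DE})&=&-Q',\label{c1}\\
\dot\rho_m+3H\rho_m&=&Q,\label{c2}\\
\dot\rho_X+3H(1+\omega_X)\rho_X&=&Q'-Q\equiv3H\pi .\label{c3}
\end{eqnarray}
Here $\omega_X(a)>0$ is a given smooth function, and no equation of state is assumed for the dark energy. Let $\rho_v$ and $p_v$ describe the visible components, which are known and separately conserved. The Friedmann equations give
\begin{eqnarray}
\rho&\equiv&\rho_{DE}+\rho_m+\rho_X=3H^2+\frac{3k}{a^2}-\rho_v,\\
p&\equiv&p_{DE}+\omega_X\rho_X=-2\dot H-3H^2-\frac{k}{a^2}-p_v .\label{f2}
\end{eqnarray}
A smooth expansion history thus fixes $\rho$ and $p$, and they obey $\dot\rho+3H(\rho+p)=0$. We take the individual densities to be Lipschitz functions, with Eqs.~(\ref{c1})--(\ref{c3}) holding almost everywhere.

We call a solution \emph{admissible} if it has the given expansion history and satisfies
\begin{eqnarray}
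&&\rho_{DE}\ge0,\qquad \rho_{DE}+p_{DE}\ge0,\qquad \rho_X\ge0,\qquad \pi\ge0,\label{phys}\\
&&a^3\rho_m\ge\mu,\qquad \rho_{DE}(a_i)\le\Lambda,\qquad Q'\ge-J .\label{par}
\end{eqnarray}
The first line imposes the weak energy condition and makes the third fluid a receiver of energy. In the second line $\mu\ge0$ limits the depletion of dark matter, $\Lambda\ge0$ limits the initial dark energy, and the smooth function $J(t)\ge0$ limits the flow into dark energy. Every solution of Eq.~(\ref{phys}) with $\rho_m\ge0$ satisfies Eq.~(\ref{par}) for some $\mu$, $\Lambda$ and $J$. The sign of $Q$ is free.

As time variable we use
\begin{equation}
y=\exp\left(3\int_1^a\omega_X\frac{da}{a}\right),
\end{equation}
which increases from $y_i$ to $1$. For radiation $y=a$. We define
\begin{equation}
M=a^3\rho_m,\quad R=ya^3\rho_X,\quad E=M+\frac Ry,\quad e=a^3\rho,\quad h=a^3(\rho+p).
\end{equation}
The functions $e$ and $h$ are known, and $R(1)$ is the present density $\rho_{X0}$. Equations~(\ref{c2}) and~(\ref{c3}) become
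\begin{equation}\label{dE}
\dot R=3Hya^3\pi,\qquad a^3Q'\,dt=dM+\frac{dR}{y}=dE+\frac{R}{y^2}\,dy .
\end{equation}
Hence Eq.~(\ref{phys}) says that $R$ is nonnegative and nondecreasing, and that
\begin{equation}\label{wec}
E\le e,\qquad E+\frac{\omega_XR}{y}\le h .
\end{equation}

Let us first see what can be bounded. Take an admissible solution that has $M>\mu$ and $\rho_{DE}+p_{DE}>0$ today. During a final time interval of length $\epsilon^2$, raise $R$ by $\epsilon$ and lower $M$ so that $dM+dR/y$ is unchanged. Then $H$ and $Q'$ are unchanged and $E$ does not increase, so the solution remains admissible for small $\epsilon$. But now $\pi$ is of order $1/\epsilon$. Acceleration therefore does not bound the instantaneous value of $\pi$, however small $\rho_X$ is. The bound of Ref.~\cite{Cruz} arises when $\dot\rho_X$ is neglected as well, so that $\pi$ takes the place of the pressure of the third fluid in Eq.~(\ref{f2}). The quantity that can be bounded is the accumulated transfer,
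\begin{equation}\label{acc}
\rho_{X0}=R(y_i)+3\int_{a_i}^1ya^2\pi\,da ,
\end{equation}
where the first term accounts for the fluid present at $a_i$.

The problem can be reduced to the single function $R$. We put
\begin{equation}
I=\int_{t_i}^ta^3J\,dt,\qquad E_i=a_i^3[\rho(a_i)-\Lambda],\qquad E_R(y)=E_i-\int_{y_i}^y\frac{R(u)}{u^2}\,du,
\end{equation}
and write $\hat e=e+I$, $\hat h=h+I$. Equations~(\ref{par}) and~(\ref{dE}) give $E\ge E_R-I$, so Eq.~(\ref{wec}) implies
\begin{eqnarray}
E_R&\le&\hat e,\label{A}\\
E_R+\frac{\omega_XR}{y}&\le&\hat h.\label{B}
\end{eqnarray}
Using instead $M\ge\mu$ in Eq.~(\ref{wec}), together with the monotonicity of $R$, we obtain
\begin{equation}\label{C}
R(y)\le C(y)\equiv\min_{y\le v\le1}\;v\,\min\left\{e(v)-\mu,\;\frac{h(v)-\mu}{1+\omega_X(v)}\right\}.
\end{equation}

Conversely, let $R$ be a \emph{profile}, by which we mean a nonnegative, nondecreasing Lipschitz function, and suppose that it obeys Eqs.~(\ref{A})--(\ref{C}). Define
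\begin{equation}\label{mR}
m_R=E_R-I-\frac Ry,\qquad M=\max\{m_R,\mu\},
\end{equation}
and assign the rest of $\rho$ and $p$ to the dark energy. Equations~(\ref{c2}) and~(\ref{c3}) define $Q$ and $Q'$, and Eq.~(\ref{c1}) follows from total conservation. Since $dm_R=-dI-dR/y\le0$, we have $dM\ge dm_R$, which is $Q'\ge-J$. Also $E(y_i)\ge E_i$, which is $\rho_{DE}(a_i)\le\Lambda$. Finally, Eq.~(\ref{wec}) follows from Eqs.~(\ref{A}) and~(\ref{B}) where $M=m_R$, and from Eq.~(\ref{C}) where $M=\mu$. Thus a profile belongs to an admissible solution if and only if it obeys Eqs.~(\ref{A})--(\ref{C}).

To find the largest profile we use the standard method of monotone iteration, with the map
\begin{equation}\label{iter}
(TR)(y)=\min\left\{C(y),\;\min_{y\le v\le1}\frac{v\,[\hat h(v)-E_R(v)]}{\omega_X(v)}\right\},\qquad R_0=C,\quad R_{n+1}=TR_n .
\end{equation}
A profile obeys Eqs.~(\ref{B}) and~(\ref{C}) exactly when $R\le TR$. Raising $R$ lowers $E_R$, so $T$ preserves order. Since $R_1\le R_0$, the sequence $R_n$ decreases with $n$, and by induction every admissible profile lies below every $R_n$. If $R_n(y_i)<0$ for some $n$, there is no admissible solution.

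Otherwise $0\le R_n\le C$ for all $n$, because each $R_n$ is nondecreasing in $y$. The functions $E_{R_n}$ are then uniformly bounded and have a common Lipschitz constant, and the same follows for the $R_n$. They converge uniformly to a profile $R_+=TR_+$, which obeys Eqs.~(\ref{B}) and~(\ref{C}). If some admissible $R$ exists, then $E_{R_+}\le E_R\le\hat e$, so $R_+$ is admissible too.

The lower bound needs a different argument. Converting dark matter into the third fluid raises their joint enthalpy at first and lowers it only later, so a reduction of $R$ may either help or spoil Eq.~(\ref{B}). To separate the two effects we introduce the earlier epoch
\begin{equation}
y^*=\frac{y}{1+\omega_X(y)},
\end{equation}
and set $R=0$, $E_R=E_i$ below $y_i$. Since $\omega_X/y=\int_{y^*}^ydu/u^2$, we have the identity
\begin{equation}\label{delay}
E_R(y)+\frac{\omega_XR(y)}{y}=E_R(y^*)+\int_{y^*}^y\frac{R(y)-R(u)}{u^2}\,du .
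\end{equation}
The integral is nonnegative. Therefore Eq.~(\ref{B}) implies
\begin{equation}\label{D}
E_R(y^*)\le\hat h(y).
\end{equation}

Let $S$ be a profile that obeys Eqs.~(\ref{A}) and~(\ref{B}). For $x\ge0$ consider $S_x=\min\{S,x\}$, in which the transfer is switched off at the level $x$. For these profiles Eq.~(\ref{D}) also implies Eq.~(\ref{B}). To see this, fix $y$. If $S(y^*)\ge x$, the integral in Eq.~(\ref{delay}) vanishes for $S_x$, and the two conditions coincide. If $S(y^*)<x$, then $E_{S_x}(y^*)=E_S(y^*)$, while the increments of $S_x$ do not exceed those of $S$. In that case $S_x$ inherits Eq.~(\ref{B}) from $S$.

For $v\ge y_i$ we also have
\begin{equation}\label{leg}
E_{S_x}(v)=\max_{y_i\le u\le v}\left[E_S(u)-x\left(\frac1u-\frac1v\right)\right].
\end{equation}
Indeed, the derivative of the bracket is $[x-S(u)]/u^2$, so the maximum lies at the switching point, or at $u=v$ if the switch comes later. We insert Eq.~(\ref{leg}) in Eqs.~(\ref{A}) and~(\ref{D}). The cases $u=v$ and $y^*<y_i$ hold already because they hold for $S$. The other cases show that $S_x$ obeys Eqs.~(\ref{A}) and~(\ref{B}) if and only if $x\ge x[S]$, where
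\begin{equation}\label{xS}
x[S]=\max\left\{0,\;\sup_{u<y^*}\frac{E_S(u)-\hat h(y)}{1/u-1/y^*},\;\sup_{u<y}\frac{E_S(u)-\hat e(y)}{1/u-1/y}\right\}.
\end{equation}
Both $u$ and $y$ range over $[y_i,1]$, and a term with an empty range is omitted.

Now let $R\le S$ be any profile that obeys Eqs.~(\ref{A}) and~(\ref{B}), and put $x=R(1)$. Then $R\le S_x$ and $E_{S_x}\le E_R$. So $S_x$ obeys Eqs.~(\ref{A}) and~(\ref{D}), and we conclude that $R(1)\ge x[S]$. We apply this to $S=R_+$, whose truncations all satisfy Eq.~(\ref{C}), and arrive at our main result.

\emph{An expansion history has an admissible solution if and only if $R_n(y_i)\ge0$ for all $n$ and $E_{R_+}\le\hat e$. In that case $\rho_X\le R_+/(ya^3)$ at all epochs, with equality throughout for one solution. The accumulated transfer~(\ref{acc}) takes exactly the values}
\begin{equation}\label{main}
x[R_+]\le\rho_{X0}\le R_+(1),
\end{equation}
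\emph{and the value $x$ is realized by the profile $\min\{R_+,x\}$.}

The initial term in Eq.~(\ref{acc}) is at most $y_ia_i^3[p(a_i)+\Lambda]/\omega_X(a_i)$, by Eq.~(\ref{B}). For radiation, with $a_i$ at recombination and $|p(a_i)|\lesssim\Lambda$, this is of order $10^{-12}\Lambda$. Equation~(\ref{main}) is then a two-sided constraint on the integral of $\pi$.

We next take $J=0$, so that the dark energy may decay but never gains energy. Then $\rho_{DE}$ does not increase, and $-p_{DE}\le\rho_{DE}\le\Lambda$ at all times. This gives
\begin{equation}\label{vac}
E\ge E_\Lambda\equiv a^3(\rho-\Lambda),\qquad R\le R_\Lambda\equiv\frac{ya^3(p+\Lambda)}{\omega_X}.
\end{equation}
From Eq.~(\ref{dE}) we have $dE/dy\ge-R/y^2$. Hence $d(yE)/dy\ge M\ge\mu$ and, for $y^*\ge y_i$,
\begin{equation}\label{delay2}
E(y^*)\le E(y)+\frac{\omega_XR(y)}{y}\le h(y).
\end{equation}
Integrating $d(yE)/dy\ge\mu$ from $u$ to $y^*$, or from $u$ to $y$, we find the necessary condition
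\begin{equation}\label{mumax}
\mu\le\mu_{\max}\equiv\min\left\{\inf_{u<y^*}\frac{y^*h(y)-uE_\Lambda(u)}{y^*-u},\;\inf_{u<y}\frac{y\,e(y)-uE_\Lambda(u)}{y-u}\right\}.
\end{equation}

For the converse we assume that $\mu\le E_i$ and that $R_\Lambda$ is a profile. For constant $\omega_X$ the latter means
\begin{equation}\label{thr}
\Lambda\ge-p(a_i),\qquad \Lambda\ge\max_a\left[-p-\frac{a}{3(1+\omega_X)}\frac{dp}{da}\right],
\end{equation}
which holds on any expansion history once $\Lambda$ is large enough. Put $S=R_\Lambda$. Total conservation gives $E_S=E_\Lambda$, so $S$ obeys Eq.~(\ref{A}), and Eq.~(\ref{B}) with equality.

The function $m_S$ is nonincreasing, and we can choose a level $\xi$ for which $m_{S_\xi}=\max\{m_S,\mu\}$. If $m_S$ passes through $\mu$, $\xi$ is the value of $S$ there. If $m_S>\mu$ throughout, $\xi=S(1)$, and if $m_S(y_i)<\mu$, $\xi=y_i(E_i-\mu)$. Since $d(yE_R)/dy=m_R$ when $J=0$,
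\begin{equation}
vE_{S_\xi}(v)=\max_{y_i\le u\le v}\left[uE_\Lambda(u)+\mu(v-u)\right].
\end{equation}
Equation~(\ref{mumax}) now gives Eqs.~(\ref{A}) and~(\ref{D}) for $S_\xi$, and hence Eq.~(\ref{B}). Together with $m_{S_\xi}\ge\mu$ these imply Eq.~(\ref{C}). So $S_\xi$ is admissible, and its solution~(\ref{mR}) has $Q'=0$. The same is true of $S_x$ for $x[S]\le x\le\xi$, because $m_{S_x}\ge m_{S_\xi}$. Every admissible profile lies below $S$, so $x[S]$ is the lower end of Eq.~(\ref{main}).

For the upper end consider $P=\min\{S,C\}$, which lies above every admissible profile. Since $P\ge S_\xi$, it obeys Eq.~(\ref{A}). On the initial interval where $m_S\ge\mu$ we have $S_\xi=P=S$, and Eq.~(\ref{B}) holds. Afterwards $m_P\le\mu$, and the left side of Eq.~(\ref{B}) is at most $\mu+(1+\omega_X)C/y\le h$. Thus $R_+=P$, and no iteration is needed.

\emph{If $J=0$, $\mu\le E_i$ and $R_\Lambda$ is a profile, admissible solutions exist if and only if $\mu\le\mu_{\max}$, and the exact interval is}
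\begin{equation}\label{closed}
x[R_\Lambda]\le\rho_{X0}\le\min\left\{\frac{p+\Lambda}{\omega_X},\;\rho-\mu,\;\frac{\rho+p-\mu}{1+\omega_X}\right\}_{a=1}.
\end{equation}

In the scenario favored in Ref.~\cite{Cruz} the dark energy feeds both fluids, so that $Q\ge0$. We may then take $\mu=M(a_i)$. If $C\ge0$ and $\Lambda$ is left free, the solution $M=\mu$, $R=C$ shows that Eq.~(\ref{C}) is optimal. A $\Lambda$CDM history with the same initial dark matter has $h=\mu$, which forces $\pi=Q=0$. A history on which $h$ falls below $\mu$ excludes this scenario altogether.

\section{Apparent phantom dark energy}

An observer who assumes conserved dark matter writes $\rho=M_ca^{-3}+g$ and $p=wg$. Here $M_c$ is fixed by the CMB, and $g$ and $w$ are the apparent density and equation of state of the dark energy. Then
\begin{equation}
h=M_c(1-\Delta),\qquad \Delta=-\frac{(1+w)\,g\,a^3}{M_c}.
\end{equation}
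Let $\Delta$ reach its maximum $\Delta_d>0$ at $a_d$. Since $M\le h$, the largest fractional loss of dark matter, $f=1-\min M/M_c$, obeys $f\ge\Delta_d$. This is the mass-loss bound of Ref.~\cite{Sapone}. We assume that $g\ge0$, and that $w\le-1$ between $a_i$ and $a_d$, as in the DESI fits with $w=w_0+w_a(1-a)$.

We take $J=0$, a constant $\omega_X$, a value of $\Lambda$ that satisfies Eq.~(\ref{thr}), and $a_i$ early enough that $E_i>h(a_d)$. For the DESI fits, $p$ and $a\,dp/da$ vanish as $a\to0$, so $\Lambda$ can be of the order of the present value $g_0$, and recombination is early enough.

Equation~(\ref{D}) for $R_\Lambda$ gives $E_{R_\Lambda}(y_d^*)\le h(a_d)$. So there is an epoch $a_s<a_d$ at which $E_\Lambda=h(a_d)$. We follow $R_\Lambda$ until $a_s$ and then switch the transfer off. From then on $E_R\le\min h\le M_c\le e$, so Eqs.~(\ref{A}) and~(\ref{D}) hold, and with them Eq.~(\ref{B}). The comoving dark matter density $M=m_R$ decreases to the final value
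\begin{equation}
h(a_d)-\frac{h(a_s)-h(a_d)}{\omega_X}\ge M_c\left[1-\left(1+\frac1{\omega_X}\right)\Delta_d\right],
\end{equation}
where we used $h(a_s)\le M_c$. This proves the following statement.

\emph{Every such history with $\Delta_d<\omega_X/(1+\omega_X)$ is reproduced exactly by a solution with $Q'=0$, $\rho_m>0$ and no phantom component, in which}
\begin{equation}
\Delta_d\le f\le\left(1+\frac1{\omega_X}\right)\Delta_d .
\end{equation}

The dark energy can be taken to be a canonical field. Lower $M$ by a small constant, so that $\rho_{DE}+p_{DE}>0$ throughout. Then replace $R$ by a uniformly close smooth profile, keeping $dM=-dR/y$. The field defined by $\dot\phi=\sqrt{\rho_{DE}+p_{DE}}$ is strictly monotonic, and the usual reconstruction~\cite{Ellis} gives a smooth potential $V(\phi)=(\rho_{DE}-p_{DE})/2$. Since $Q'=0$, the field obeys the uncoupled Klein--Gordon equation.

For radiation the condition is $\Delta_d<1/4$, while the DESI fits have $\Delta_d=0.046$--$0.069$~\cite{Sapone}. The minimum coupling of the two-fluid model therefore drops to zero when a third fluid is allowed. At recombination $M$ differs from $M_c$ only by a fraction of order $4\Lambda a_i^3/M_c\sim10^{-8}$.

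The coupling is replaced by a minimum decay, which we can give exactly. Let $\omega_X=1/3$, $\delta=M_c\Delta$ and $D=M_c-E_\Lambda=a^3(\Lambda-g)$. The function $D$ is nondecreasing, and it is nonnegative because $\Lambda\ge-p\ge g$ at $a_i$. The terms containing $e$ in Eqs.~(\ref{xS}) and~(\ref{mumax}) then play no role, and we obtain
\begin{eqnarray}
\min\rho_{X0}&=&\sup_{4a_1<3a_2}\frac{\delta(a_2)-D(a_1)}{1/a_1-4/(3a_2)},\label{xmin}\\
\min f&=&\sup_{4a_1<3a_2}\frac{3a_2\,\delta(a_2)-4a_1D(a_1)}{M_c\,(3a_2-4a_1)} .\label{fmin}
\end{eqnarray}
The choice $a_1=a_i$, $a_2=a_d$ shows that $\mu_{\max}<h(a_d)<E_i$, and the solution built above shows that $\mu_{\max}>0$. Section II therefore applies with $\mu=\mu_{\max}$, and both minima are attained. In particular $\min f$ is strictly larger than $\Delta_d$.

As an illustration we take $w_0=-0.8$, $w_a=-0.7$ and $M_c=0.39g_0$, which are round values in the range of the DESI fits. Then $g=g_0a^{3/2}\exp[2.1(1-a)]$ and $\Delta_d\simeq0.051$. Equation~(\ref{thr}) becomes
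\begin{equation}
\Lambda\ge\max_a\frac g4\left(8.25-7.7a+1.47a^2\right)\simeq1.22\,g_0 .
\end{equation}
On the other hand, Eq.~(\ref{delay2}) requires $\Lambda\ge\rho(a)-\frac{64}{27}(\rho+p)(4a/3)$ of every solution with $J=0$. At $a=0.36$ this gives $\Lambda>1.21g_0$. The closed formulas thus cover all possible values of $\Lambda$, apart from a range narrower than one per cent. Table~\ref{tab} gives the resulting bounds.

\begin{table}[h]
\caption{Lower bounds obtained by evaluating the quotients in Eqs.~(\ref{xmin}) and~(\ref{fmin}) at the indicated epochs and rounding down. The bound $f\ge\Delta_d$ gives $5.1\%$ in every row.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Lambda/g_0$&$a_1$&$a_2$&$\rho_{X0}/g_0$&$f$\\ \hline
1.25&0.280&0.510&0.0069&9.6\%\\
1.50&0.210&0.525&0.0047&8.1\%\\
3.00&0.137&0.535&0.0027&6.8\%
\end{tabular}
\end{ruledtabular}
\end{table}

When a coupling and a decay act together, the speed-limit argument of Ref.~\cite{Sapone} can be extended. Replace $J=0$ by $Q'\ge-\beta\rho_m\sqrt{\rho_{DE}+p_{DE}}$, which holds for a field with coupling at most $\beta$. For $t\le t_d$ define
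\begin{equation}
U(t)=1-\frac M{M_c}+\frac1{M_c}\int_t^{t_d}a^3(Q'-Q)\,dt .
\end{equation}
We have $a^3(\rho_{DE}+p_{DE})\le h-M\le M_cU$ and $M\le M_c$. Hence $\dot U=-a^3Q'/M_c\le\beta\sqrt{M_cU/a^3}$. Since $U(t_d)\ge\Delta_d$, integration gives
\begin{equation}\label{trade}
\sqrt{\Delta_d}\le\sqrt\tau+\frac\beta2\int_{t_i}^{t_d}\sqrt{\frac{M_c}{a^3}}\,dt ,
\end{equation}
where $\tau=U(t_i)$ is the energy given to the third fluid up to $t_d$, plus any initial deficit of dark matter, in units of $M_c$. For $\tau=0$ this is a rigorous version of the matter-era estimate of Ref.~\cite{Sapone}. We do not claim that Eq.~(\ref{trade}) is optimal.

\section{Holographic dark energy}

We now impose
\begin{equation}
\rho_{DE}=3c^2H^2,
\end{equation}
with $\Lambda$ equal to its initial value. Then $E=a^3(\rho-3c^2H^2)$ is fixed by the expansion history, and $M=E-R/y$. By Eqs.~(\ref{dE}) and~(\ref{wec}), a profile is admissible exactly when $A\le R\le B$, where
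\begin{equation}\label{AB}
A=\max\left\{0,\,-y^2\frac{d(E+I)}{dy}\right\},\qquad B=y\min\left\{E-\mu,\,\frac{h-E}{\omega_X}\right\}.
\end{equation}
Since $R$ is nondecreasing, it follows that
\begin{equation}\label{holo}
\max_{u\le y}A(u)\le R(y)\le\min_{v\ge y}B(v).
\end{equation}
If the left side never exceeds the right side, both are admissible profiles, and so are their convex combinations.

\emph{A holographic solution exists if and only if the two sides of Eq.~(\ref{holo}) are ordered for all $y$. At each epoch every value between them is then attained.} The argument holds for any curvature, and for any other cutoff that is a smooth function determined by the expansion history.

To compare with Ref.~\cite{Cruz} we take a flat universe that is accelerating today, with no visible components, constant $\omega_X$ and $J=\mu=0$. Let $\Omega_X=\rho_X/3H^2$, $r=\rho_m/\rho_{DE}$ and $\omega=p/\rho=(2q-1)/3$, where $q$ is the deceleration parameter. The condition $A\le R\le B$ becomes
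\begin{equation}\label{flat}
0\le\Omega_X\le1-c^2,\qquad(1-c^2)\,\omega\le\omega_X\Omega_X\le c^2+\omega .
\end{equation}
The Friedmann equation reads $c^2(1+r)=1-\Omega_X$. We use it to eliminate $c^2$ from the last inequality at the present time. Equation~(\ref{acc}) then gives
\begin{equation}\label{pibar}
\bar\pi\equiv3(1+\omega_X)\int_{a_i}^1a^{3\omega_X+2}\,\pi\,da\le3(1+\omega_X)H_0^2\,\frac{1+(1+r_0)\omega_0}{1+(1+r_0)\omega_X}.
\end{equation}
The weight in $\bar\pi$ integrates to one as $a_i\to0$, so $\bar\pi$ is a mean value of $\pi$. In the same limit the bound is reached by the power-law expansion with $\omega=\omega_0$ and $\omega_X\Omega_X=c^2+\omega_0$, for which $R\propto a^{3(\omega_X-\omega_0)}$.

For radiation and $r_0=3/7$, the value used in Ref.~\cite{Cruz}, we find
\begin{equation}
\frac{\bar\pi}{H_0^2}\le\frac4{31}\,(11+20q_0).
\end{equation}
The right side is $0.13$ for $q_0=-0.5$ and vanishes for $q_0=-0.55$, whereas $20c^2/7\simeq2$.

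The same inequality limits the effect of the third fluid on the coincidence problem. With $s=\Omega_X/c^2$ it reads $(\omega_X-\omega)s\le1+(1+r)\omega$. Since $r+s=c^{-2}-1$ is constant and $s\ge0$, at every epoch
\begin{equation}
r\le r_0+\frac{1+(1+r_0)\omega_0}{\omega_X-\omega_0}.
\end{equation}
For radiation and $q_0=-0.5$ this is $r\le10/21$. The ratio can vary, but it can never have exceeded its present value by more than one ninth.

\section{Discussion}

We have determined which expansion histories can be produced by non-phantom dark energy interacting with dark matter and a third fluid, without choosing the interaction terms. The one-sided estimate of Ref.~\cite{Cruz} is replaced by the interval~(\ref{main}). Every point of this interval is realized, so it cannot be narrowed under the same assumptions. It takes the closed form~(\ref{closed}) when the dark energy gains no energy and $R_\Lambda$ is a profile. In the holographic case Eq.~(\ref{holo}) gives the exact range at each epoch.

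The third fluid also changes what a phantom crossing implies. The DESI histories exclude a dark energy that feeds both of the other fluids. They do not require any coupling to the dark energy, because the decay of dark matter into radiation is enough. In that case the bound $f\ge\Delta_d$ of Ref.~\cite{Sapone} cannot be reached, and Eq.~(\ref{fmin}) gives the true minimum.

Our results concern the background only, and they assume $\pi\ge0$ and a prescribed $\omega_X>0$. The extremal solutions have time-dependent decay rates, for which we have not given a particle model. The losses in Table~\ref{tab} exceed the limits of a few per cent that the CMB places on conversion into dark radiation~\cite{Poulin}. Those limits assume a cosmological constant and particular decay laws, so they do not apply directly. If they persist on the DESI histories, then within our assumptions the dark energy must have gained energy at some epoch.

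\end{document}
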